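\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\R}{\mathbb{R}}

\title{Infinite order Stein corks from a fibered knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without handle diagrams, of Teng's theorem that Gompf's infinite order cork $C(1,1;-1)$ is Stein and can be modified into infinitely many infinite order Stein corks. The Stein structures come from the fibration of the figure-eight knot complement.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact contractible smooth 4-manifold, and let $f$ be a diffeomorphism of $\partial C$. The pair $(C,f)$ is called a \emph{cork} if no diffeomorphism of $C$ restricts to $f$. Corks account for all exotic smooth structures on closed simply connected 4-manifolds \cite{CFHS,Mat96}, and Akbulut and Matveyev \cite{AM98} showed that Stein corks suffice for this purpose.

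\begin{defn}
A cork $(C,f)$ has \emph{infinite order} if $(C,f^k)$ is a cork for every $k>0$.
\end{defn}

The first corks of infinite order were Gompf's manifolds $C(r,s;m)$ \cite{Gom17b}. Gompf \cite{Gom17a} asked whether any of them is Stein, or can be modified to be so. Teng \cite{Ten26} recently answered this question, which had also been raised by Akbulut, by proving that $C(1,1;-1)$ is Stein and can be modified into an infinite family of infinite order Stein corks. We give a new proof of both assertions, in the following form.

\begin{thm}
Gompf's cork $C(1,1;-1)$ admits a Stein structure. Moreover, lowering the framing of its 2-handle yields an infinite family $C(1,1;m)$, $m<0$, of pairwise non-homeomorphic infinite order corks, each of which admits a Stein structure.
\end{thm}

The proof in \cite{Ten26} carries a Kirby diagram of $C(1,1;-1)$ to a Legendrian diagram through a long sequence of handle moves and isotopies. A second calculation treats a family obtained by satellite operations. The family above is a different one: it consists of Gompf's own corks, and one argument handles all of its members.

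We start from Gompf's original description of $C(1,1;m)$ as $I\times P$ with one 2-handle attached along an $m$-framed meridian, where $P$ is the exterior of the figure-eight knot. This knot is fibered, so $I\times P$ is a surface bundle over an annulus. We choose a function $h$ on $P$ that is strictly subharmonic on each fiber, and add a large multiple of $t^2$, where $t$ is the coordinate on $I$. The sum defines a Weinstein structure on $I\times P$. An explicit formula for the contact form shows that a meridian is Legendrian with contact framing $0$, so the 2-handle is a Stein handle whenever $m<0$. The argument works for every fibered knot.

The Stein structure on $I\times P$ is not new in itself. Allowable Lefschetz fibrations are Stein by work of Loi--Piergallini \cite{LP01} and Akbulut--Ozbagci \cite{AO01} when the base is a disk, and by work of Lisi, Van Horn-Morris and Wendl \cite[Theorem A.1]{BV15}, \cite{LVW18} when the base is any compact oriented surface with boundary. We borrow from the latter authors the use of plurisubharmonic functions for non-integrable almost complex structures. Adding a large term from the base is Thurston's trick \cite{Thu76}. Our contribution is to view Gompf's corks in this way and to compute the framing of the meridian. We carry out the construction directly, without using these theorems.

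Teng also asked whether the cork twists are contactomorphisms. For the Stein structures built here, the same formula for the contact form shows that they are, up to isotopy (Proposition \ref{contact}). On the other hand, Gompf's remaining corks come from knots that are not fibered, and our method does not reach them.

\begin{quest}
Is $C(r,s;m)$ Stein for all $r,s>0>m$?
\end{quest}

\subsection{Organization of the paper.}
Section \ref{background} states the results we quote on Gompf's corks and on Stein handles. Section \ref{stein} constructs the Weinstein structure on $I\times P$ and proves the first assertion of the theorem. Section \ref{family} deduces the second assertion and discusses the boundary twist.

\section{Gompf's corks and Stein handles}\label{background}

\subsection{Gompf's construction}

Let $I=[-1,1]$, and let $\kappa\subset S^3$ be a knot with exterior $P$. The oriented 4-manifold $C(\kappa,m)$ is obtained from $I\times P$ by attaching a 2-handle with framing $m$ along a meridian of $\kappa$ in $\{1\}\times P$. Reversing its orientation gives $C(\kappa,-m)$. Let $f$ be the diffeomorphism of $\partial C(\kappa,m)$ that rotates the torus $\{t\}\times\partial P$, $t\in I$, through the angle $(t+1)\pi$ along the canonical longitude, and is the identity elsewhere.

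By definition, $C(1,1;m)$ is $C(\kappa,m)$ for the figure-eight knot $\kappa$. The handle diagram that serves as the starting point in \cite{Ten26} is derived in \cite[Section 3]{Gom17a}.

\begin{thrm}[{Gompf \cite[Section 1]{Gom17b}}]\label{gompf}
For every $m\neq0$, the pair $(C(1,1;m),f)$ is an infinite order cork. If $m\neq m'$ are nonzero, there is no orientation-preserving homeomorphism $C(1,1;m)\to C(1,1;m')$.
\end{thrm}

\subsection{Stein handles}

A \emph{Weinstein domain} is a compact manifold $W$ with a symplectic form $\omega=d\lambda$ and a Morse function $\Phi$ that has $\partial W$ as its regular maximal level set, such that the vector field $Z$ defined by $\iota_Z\omega=\lambda$ satisfies
\begin{equation}\label{gradient}
d\Phi(Z)\geq\delta\,(|Z|^2+|d\Phi|^2)
\end{equation}
for some metric and some $\delta>0$. It is oriented by $\omega$, and $\lambda$ restricts to a contact form on $\partial W$. We use the standard handle attachment theorem in the following form.

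\begin{thrm}[{\cite{Eli90,Wei91,CE12}}]\label{handle}
Let $W$ be a 4-dimensional Weinstein domain and $L\subset\partial W$ a Legendrian knot. Attach a 2-handle along $L$ with framing $m<0$ relative to the contact framing. Then the resulting oriented manifold admits the structure of a Stein domain, whose boundary contact structure agrees with that of $\partial W$ outside a small neighborhood of $L$.
\end{thrm}

Indeed, after $|m|-1$ stabilizations of $L$ the handle is a Weinstein handle, and every Weinstein structure is homotopic to one coming from a Stein structure \cite[Chapter 13]{CE12}.

Given an almost complex structure $J$ and a function $\Phi$, write
\[
\lambda_\Phi=-d\Phi\circ J,\qquad Q_\Phi(X)=d\lambda_\Phi(X,JX).
\]
Both are linear in $\Phi$. The function $\Phi$ is \emph{$J$-convex} if $Q_\Phi(X)>0$ for all tangent vectors $X\neq0$. The following lemma is well known (cf.\ \cite{LVW18}), and does not require $J$ to be integrable.

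\begin{lemma}\label{weinstein}
Let $(W,J)$ be a compact almost complex manifold, and let $\Phi$ be a $J$-convex function having $\partial W$ as its regular maximal level set. After a small perturbation of $\Phi$ away from $\partial W$, the pair $(\lambda_\Phi,\Phi)$ makes $W$ a Weinstein domain with the orientation given by $J$.
\end{lemma}

\begin{proof}
Since $J$-convexity is a $C^2$-open condition, we may assume that $\Phi$ is Morse. The form $\omega=d\lambda_\Phi$ tames $J$, so it is symplectic and defines the same orientation as $J$. Moreover $d\Phi=\lambda_\Phi\circ J=\omega(Z,J\,\cdot\,)$. Hence $|d\Phi|$ is at most a constant times $|Z|$, while $d\Phi(Z)=Q_\Phi(Z)$ is at least a positive constant times $|Z|^2$. This gives \eqref{gradient}.
\end{proof}

\section{The cork \texorpdfstring{$C(1,1;-1)$}{C(1,1;-1)} admits a Stein structure}\label{stein}

The goal of this section is the following proposition.

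\begin{prop}\label{main}
Let $P$ be the exterior of a fibered knot $\kappa\subset S^3$. Then the oriented manifold $I\times P$, with its corners rounded, is a Weinstein domain. Its boundary contains a Legendrian knot which, with its contact framing, is isotopic to the $0$-framed meridian in $\{1\}\times P$.
\end{prop}

Let $M=S^3\setminus\kappa$, and let $\theta\colon M\to S^1=\R/2\pi\mathbb{Z}$ be the fibration. Near $\kappa$, the map $\theta$ is the angular coordinate on the normal disks of $\kappa$. We may therefore identify a tubular neighborhood of $\kappa$, with $\kappa$ removed, with
\[
E=\{w\in\mathbb{C}:|w|\geq1\}\times S^1,
\]
where $\theta$ is the second coordinate, $\varphi=\arg w$ runs along $\kappa$, and $1/|w|$ is the radius in the normal disks. The circles $\{w\}\times S^1$ are meridians. Write $w=x+iy$. After conjugating $w$ if necessary, $d\theta\wedge dx\wedge dy$ is a positive volume form. For $a\geq1$, the compact manifold $P_a=M\setminus\{|w|>a\}$ is a copy of the exterior of $\kappa$.

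Fix a metric on $M$ that equals $dx^2+dy^2+d\theta^2$ on $E$. For a function $u$ on $M$, let $\nabla u$ and $\Delta u$ denote the gradient and Laplacian of $u$ \emph{along the fibers of $\theta$}. Thus $\Delta=\partial_x^2+\partial_y^2$ on $E$.

\begin{lemma}\label{subharmonic}
There is a smooth function $h\colon M\to\R$ with $\Delta h>0$ everywhere and $h=|w|^2$ for $|w|\geq3$.
\end{lemma}

\begin{proof}
We first find a function $u$, supported in $P_3$, with $\Delta u>0$ on $P_2$. A fiber $\Sigma$ of $\theta|_{P_2}$ is a compact connected surface with nonempty boundary, so it carries a function $v$ without critical points. (Cap off $\Sigma$, take a Morse function, and isotope its critical points into the cap.) Extend $v$ to a function on $M$ supported in $P_3$. For large $N$,
\[
\Delta(e^{Nv}-1)=Ne^{Nv}\,(\Delta v+N|\nabla v|^2)
\]
is positive on $\Sigma$, and hence on all nearby fibers of $\theta|_{P_2}$. Patch finitely many of the functions $e^{Nv}-1$ by a partition of unity pulled back from $S^1$. Multiplication by a function of $\theta$ commutes with $\Delta$, so the result is the desired function $u$.

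Next, let $\chi\colon\R\to\R$ be a smooth convex function that equals $3$ on $(-\infty,2]$ and is the identity on $[4,\infty)$. Set $g=\chi(|w|^2)$ on $E$ and $g=3$ elsewhere. On $E$ we have $\Delta g=4(\chi'+|w|^2\chi'')$. Thus $\Delta g\geq0$ everywhere, and $\Delta g=4$ outside $P_2$. For small $\varepsilon>0$, the function $h=g+\varepsilon u$ has the required properties.
\end{proof}

We now pass to $\R\times M$, with coordinate $t$ on the first factor. Let $R$ be the vector field on $M$ that is orthogonal to the fibers and satisfies $d\theta(R)=1$. Define an almost complex structure $J$ on $\R\times M$ by setting $J\partial_t=R$ and letting $J$ rotate the tangent planes of the fibers by $90^\circ$, in the direction for which $J\partial_x=\partial_y$ on $E$. Then $J$ is invariant under translation in $t$ and induces the product orientation. Moreover,
\[
dt\circ J=-d\theta,\qquad d\theta\circ J=dt .
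\]

\begin{lemma}\label{convex}
For all sufficiently large $K>0$, the function $\Phi=h+Kt^2$ on $\R\times M$ is $J$-convex. Where $|w|\geq3$, we have
\begin{equation}\label{form}
\lambda_\Phi=2|w|^2\,d\varphi+2Kt\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The identities above give $\lambda_{t^2}=2t\,d\theta$ and
\[
Q_{t^2}(X)=2\bigl(dt(X)^2+d\theta(X)^2\bigr).
\]
So $Q_{t^2}\geq0$, with equality exactly when $X$ is tangent to a fiber $\{t\}\times\theta^{-1}(\mathrm{pt})$. These fibers are $J$-complex curves, so for such vectors $Q_h(X)=(\Delta h)\,|X|^2$, which is positive unless $X=0$.

Where $|w|\geq3$, we have $\lambda_h=2(x\,dy-y\,dx)=2|w|^2d\varphi$ and $Q_h(X)=4|dw(X)|^2$. This proves \eqref{form}, and shows that $Q_\Phi=Q_h+KQ_{t^2}$ is positive definite in this region for every $K>0$.

Since $Q_h$ and $Q_{t^2}$ are invariant under translation in $t$, it remains to consider unit vectors $X$ tangent to $\R\times M$ at points of $\{0\}\times P_3$. Those with $Q_h(X)\leq0$ form a compact set on which $Q_{t^2}>0$. Hence $Q_h+KQ_{t^2}>0$ on this set for large $K$. On the other unit vectors, this inequality holds for every $K>0$.
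\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Fix $K$ as in Lemma \ref{convex} and a constant $c>\max_{P_3}h$. Then $c$ is a regular value of $h$, and hence of $\Phi$. The set $\{h\leq c\}$ is the knot exterior $P_{\sqrt c}$, which we take as $P$. By Lemma \ref{weinstein},
\[
W=\{\Phi\leq c\}=\{(t,p)\in\R\times P: Kt^2\leq c-h(p)\}
\]
is a Weinstein domain.

The part of $W$ over $P_3$ becomes $I\times P_3$ after rescaling $t$. The rest is the product of the $(\varphi,\theta)$-torus with the half-disk $\{|w|\geq3,\ |w|^2+Kt^2\leq c\}$ in the $(t,|w|)$-plane. Thus $W$ is $I\times P$ with its corners rounded. The top face is $\partial W\cap\{t>0\}$, which projects diffeomorphically onto the interior of $P$.

On $\partial W\cap\{|w|>3\}$ we have $|w|^2=c-Kt^2$, and $(t,\varphi,\theta)$ are coordinates. By \eqref{form}, the contact form there is
\begin{equation}\label{alpha}
\alpha=2(c-Kt^2)\,d\varphi+2Kt\,d\theta .
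\end{equation}
Along the torus $\{t=0\}$, this is $2c\,d\varphi$. Hence the circle $L=\{t=0,\ \varphi=0\}$ is Legendrian, and $\partial_\varphi$ is transverse to the contact planes along it. The contact framing of $L$ is therefore given by the push-off $L'=\{t=0,\ \varphi=\varepsilon\}$. Increasing $t$ slightly moves $L$ and $L'$ into the top face, where they are meridians bounding disjoint normal disks of $\kappa$. Their linking number in $S^3$ is $0$, so the contact framing is the $0$-framing.
\end{proof}

The figure-eight knot is fibered \cite[Chapter 10]{Rol76}. By Proposition \ref{main}, the cork $C(1,1;-1)$ is obtained from a Weinstein domain by attaching a 2-handle along a Legendrian knot, with framing one less than the contact framing. Theorem \ref{handle} now shows that $C(1,1;-1)$ admits a Stein structure.

\section{Infinitely many Stein corks of infinite order}\label{family}

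\subsection{Lowering the framing}

For any fibered knot $\kappa$, Proposition \ref{main} presents $C(\kappa,m)$ as the result of attaching a 2-handle to $W$ along $L$, with framing $m$ relative to the contact framing. By Theorem \ref{handle}, $C(\kappa,m)$ is Stein for every $m<0$. In particular, so is $C(1,1;m)$, and $(C(1,1;m),f)$ is an infinite order cork by Theorem \ref{gompf}.

Now suppose that $C(1,1;m)$ and $C(1,1;m')$ are homeomorphic, with $m,m'<0$. By Theorem \ref{gompf}, we have $m=m'$ if the homeomorphism preserves orientation, and $m=-m'$ if it reverses orientation. The second case is impossible, so the corks are pairwise non-homeomorphic. The main theorem is proved. \qed

\subsection{The boundary twist}

We close with Teng's question on contactomorphisms. The argument is the usual one for twisting along a torus near which the contact structure is rotation invariant. It concerns the Stein structures constructed above, which we have not compared with those of \cite{Ten26}.

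\begin{prop}\label{contact}
For every $m<0$, the twist $f$ is isotopic to a contactomorphism of the boundary of the Stein domain $C(1,1;m)$.
\end{prop}

\begin{proof}
By \eqref{alpha}, the contact structure on $\partial W\cap\{|w|>3\}$ is the kernel of $d\varphi+z\,d\theta$, where $z=Kt/(c-Kt^2)$. Since $z$ has positive derivative in $t$, we may use $(z,\varphi,\theta)$ as coordinates. Choose a thickened torus $U=\{z_0\leq z\leq z_1\}$ with $z_1<0$. It misses $L$, so we may attach the 2-handle away from $U$, and the contact structure on $U$ is unchanged.

The $\varphi$-circles bound surfaces in the fibers of $\theta$, so they are canonical longitudes. Hence $f$, or its inverse, is isotopic to the diffeomorphism given on $U$ by $(z,\varphi,\theta)\mapsto(z,\varphi+p(z),\theta)$ and elsewhere by the identity. Here $p$ is any smooth function equal to $0$ near $z_0$ and to $2\pi$ near $z_1$. Take a function $q$ supported in $(z_0,z_1)$ with integral $2\pi$, and set
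\[
p(z)=\int_{z_0}^{z}q(\zeta)\,d\zeta-z\,q(z),\qquad
F(z,\varphi,\theta)=\bigl(z,\ \varphi+p(z),\ \theta+q(z)\bigr).
\]
Since $p'+zq'=0$, the map $F$ preserves $d\varphi+z\,d\theta$, so it extends by the identity to a contactomorphism. Scaling the term $q(z)$ in the last coordinate down to zero gives an isotopy from $F$ to $f^{\pm1}$.
\end{proof}

\end{document}
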